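# How far does the analytic semigroup determine the inner rates of a surface singularity?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nagy and Némethi computed the inner rate $q_v$ of an exceptional curve from the analytic semigroup when the link is a rational homology sphere and a branching number $k_v$ equals $1$. They showed that no such formula exists in general. We prove that, for every normal surface singularity and every vertex, the semigroup of a suitable resolution confines $q_v$ to an explicit interval of length $p_g+1-1/k_v$. This length is optimal for $k_v=2,3$ and every $p_g$. For $k_v=1$ we give an exact formula with no hypothesis on the link. For rational singularities, the inner rates are therefore topological up to an error smaller than $1$. We also compute them exactly from the graph, at all vertices, for the generic analytic structure.

## 1. Introduction

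Let $(X,0)$ be a normal complex surface germ of geometric genus $p_g$. Let $\pi:\tilde X\to X$ be a good resolution with exceptional curve $E=\bigcup_{w\in V}E_w$. For a function $f\neq0$, write $w(f)$ for its order along $E_w$, $(f)_E=\sum w(f)E_w$ for its cycle, and $\operatorname{St}(f)$ for its strict transform. The *analytic semigroup* is
$$S=\{(f)_E: 0\ne f\in\mathcal O_{X,0}\}.$$
Its smallest nonzero element is the maximal ideal cycle $Z=\sum m_wE_w$. Let $V(v)$ consist of $v$ and its neighbours, and put
$$k_v=\gcd\{m_w:w\in V(v)\}.$$
The *inner rate* $q_v\ge1$ is the contact exponent, for the inner metric, of the images in $X$ of two general curvettes of $E_v$. These numbers are central to the inner Lipschitz classification [BNP].

### 1.1. Previous results

The inner rates can be computed from the graph once the generic hyperplane section and the generic polar curve are located [BFP1]. The topology leaves finitely many possibilities for these data [BFNP]. It determines them among minimal singularities [Sp, NPP], and among Lipschitz normally embedded germs [BFP2].

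If $Z\cdot E_v<0$ and $\pi$ factors through the blow-up of the maximal ideal, then $q_v=1$. For $Z\cdot E_v=0$, the best results I know relating $q_v$ to $S$ are those of Nagy and Némethi [NN], who assume that the link is a rational homology sphere.

* If $k_v=1$, then $q_v$ is computed from $S$, after sufficiently many blow-ups of the double points of $E$ on $E_v$.
* In general, $q_v$ is computed from the semigroup of a cyclic cover of $X$, which $S$ does not determine.
* There is a rational graph with a vertex having $k_v=3$ such that $q_v=5/3$ for one analytic structure and $q_v\ge2$ for another.

This leaves open what $S$ says about $q_v$ when $k_v>1$.

### 1.2. New results

Call a cycle $D$ **flat at $w$** if $D\cdot E_w=0$ and $D|_{V(w)}$ is a rational multiple of $Z|_{V(w)}$.

For a connected set $B\subset V$, let $X_B$ be the normal germ obtained by contracting $E_B=\bigcup_{w\in B}E_w$. Denote its local ring by $(R_B,\mathfrak m_B)$, its geometric genus by $p(B)$, and its analytic semigroup by $S(B)$. Let $Z_B$ be its maximal ideal cycle, extended by zero outside $B$.

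Fix $v$ and put $B_0=V$. As long as $Z_{B_i}$ is flat at $v$, let
$$B_{i+1}=\text{the connected component of } \{w\in B_i: Z_{B_i}\cdot E_w=0\}\text{ containing }v.$$
By negative definiteness these sets decrease strictly. So there is a first index $j$ for which $Z_{B_j}$ is not flat at $v$. Define
$$\tau_v=\frac1{m_v}\sum_{i=0}^{j}(Z_{B_i})_v .$$
This number depends only on the graph and on $S$, because of the recursion
$$S(B_{i+1})=\{(s-aZ_{B_i})|_{B_{i+1}}:\ s\in S(B_i),\ a\in\mathbb Z_{\ge0},\ s\ge aZ_{B_i}\},\tag{1}$$
proved in Lemma 2.

Call $\pi$ **adapted** to $v$ if each $\mathfrak m_{B_i}$, $0\le i\le j$, has no base points, that is, generates an invertible ideal near $E_{B_i}$. The germs $X_{B_i}$ are then Zariski's successive normalized point blow-ups along $v$. Every good resolution becomes adapted after finitely many blow-ups (§4).

**Theorem A.** *Let $(X,0)$ be any normal surface singularity and $v$ any vertex of a good resolution $\pi$.*

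1. *If $\pi$ is adapted to $v$, then*
$$\tau_v-1+\frac1{k_v}\ \le\ q_v\ \le\ \tau_v+p_g .$$
*For arbitrary $\pi$, the same holds with $2p_g$ in place of $p_g$.*
2. *Suppose $Z\cdot E_v=0$ and $k_v=1$. Let $\ell\ge -E_v^2\,m_v(\tau_v+2p_g)$. Blow up each double point of $E$ on $E_v$ a total of $\ell$ times, following the strict transform of $E_v$. On the new resolution,*
$$m_vq_v=\min\{s_v:\ s\in S\text{ is not flat at }v\}.$$

For a rational singularity, each $Z_B$ is Artin's fundamental cycle and every resolution is adapted. The $B_i$ are the iterated Tjurina components [Tj], and $\tau_v$ depends only on the graph.

In the rational case we define a second sequence. Put $U_0=V$. As long as $Z_{U_i}$ is flat at $v$, let
$$U_{i+1}=\text{the connected component of } \{w\in U_i: Z_{U_i}\text{ is flat at }w\}\text{ containing }v.$$
Let $r$ be the first index for which $Z_{U_r}$ is not flat at $v$, and put
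$$\lambda_v=\frac1{m_v}\sum_{i=0}^{r}(Z_{U_i})_v .$$
A *realization* of a graph $\Gamma$ is a good resolution $(\tilde X,E)$ with dual graph $\Gamma$. Deformations of realizations are understood to keep the graph constant.

**Theorem B.** *Let $\Gamma$ be a rational graph, not necessarily minimal.*

1. *For every realization and every vertex,*
$$\lambda_v\le q_v\le\tau_v\le\lambda_v+1-\frac1{k_v}.$$
2. *For the generic realization, $q_v=\lambda_v$ at all vertices. Precisely: this property is open in deformations, and every realization acquires it after finitely many arbitrarily small deformations.*

**Theorem C.** *Let $k\in\{2,3\}$ and $p\ge0$, or let $k=4$ and $p\ge1$. There are two normal surface singularities with rational homology sphere link and $p_g=p$, together with resolutions adapted to a vertex $v$, such that:*

* *the two resolutions have the same graph and the same analytic semigroup;*
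* *$m_v=k_v=k$, and $E_v$ already appears on the minimal resolution;*
* *$q_v=\tau_v-1+1/k$ for the first, and $q_v=\tau_v+p$ for the second.*

So for these pairs $(k_v,p_g)$, no estimate in terms of the graph, the semigroup and $p_g$ can always give a shorter interval than Theorem A. I do not know the optimal length for the other pairs with $k_v\ge4$.

## 2. Inner rates and a derivation

The only metric input is the known relation between inner rates and Mather discrepancies ([Ch]; see [Ra, §4]):
$$m_v(1+q_v)=1+\min_{f,g\in\mathcal O_{X,0}}\operatorname{ord}_{E_v}\pi^*(df\wedge dg).\tag{2}$$
Both sides depend only on the valuation $v$, so (2) holds on every resolution.

Fix $v$, put $m=m_v$, and let $t$ be any function with $(t)_E=Z$. At a general point of $E_v$, choose coordinates $(\alpha,\beta)$ with $t=\alpha^m$. Put
$$\partial=\frac{\partial}{\partial\beta},\qquad \theta=\alpha\frac{\partial}{\partial\alpha},\qquad \{f,g\}=\theta f\,\partial g-\partial f\,\theta g .$$
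Then $df\wedge dg=\{f,g\}\,\frac{d\alpha}{\alpha}\wedge d\beta$ and $\partial t=0$. Neither $\partial$ nor $\theta$ lowers $v$. For connected $B\ni v$, define
$$n(B)=\min_{f\in R_B}v(\partial f),\qquad A(B)=\min_{f,g\in R_B}v(\{f,g\}).$$
Both minima may be taken over $\mathfrak m_B$.

We have $\{t,g\}=mt\,\partial g$, and $v(\{f,g\})\ge m+n(V)$ for $f,g\in\mathfrak m_V$. Hence $A(V)=m+n(V)$, and (2) gives
$$A(V)=m(1+q_v),\qquad n(V)=mq_v.\tag{3}$$

For $f\neq0$, let $\phi_f$ be the restriction to $E_v$ of $f^m/t^{v(f)}$. The logarithmic $\partial$-derivative of $f^m/t^{v(f)}$ is $m\,\partial f/f$. Therefore
$$v(\partial f)=v(f)\iff \phi_f\text{ is not constant}.\tag{4}$$

A *general* element $u\in\mathfrak m_B$ means a general linear combination of generators. It has cycle $Z_B$, and it vanishes identically on no branch of a curve $E_w$ with $w\notin B$.

**Lemma 1.** *Suppose $Z\cdot E_v=0$. Let $f$ be a nonzero element of $\mathcal O_{X,0}$ or a general element of $\mathfrak m_B$, with cycle $D$. If $D$ is flat at $v$, then $\phi_f$ is constant. The converse holds if $\operatorname{St}(f)$ avoids the double points of $E$ on $E_v$.*

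*Proof.* Since $\operatorname{St}(t)$ misses $E_v$,
$$\operatorname{div}\phi_f=\sum_{w\ne v}(mD_w-D_vm_w)\,E_w|_{E_v}+m\operatorname{St}(f)|_{E_v}.\tag{5}$$
If $D$ is flat, both terms vanish, because $\operatorname{St}(f)\cdot E_v=-D\cdot E_v$. In the converse direction the two terms have disjoint supports, so both vanish if $\phi_f$ is constant. Then $D$ is flat. ∎

## 3. One step of the sequence

Let $B\ni v$ be connected, let $u\in\mathfrak m_B$ be general, and put $z=v(u)=(Z_B)_v$.

If $Z_B\cdot E_v=0$, let $B'$ be the component of $\{w\in B:Z_B\cdot E_w=0\}$ containing $v$. Otherwise let $B'=\emptyset$, with the convention $p(\emptyset)=n(\emptyset)=0$. Put $\delta=p(B)-p(B')$.

On the germ $(\tilde X,E_B)$, put
$$L=\mathcal O(-Z_B),\qquad F_a=H^0(L^a)\subset R_B,\qquad \Lambda=\bigcup_{a\ge0}u^{-a}F_a .$$
Thus $F_0=R_B$ and $F_1=\mathfrak m_B$. Let $d=\delta+1$ if $\mathfrak m_B$ has no base points, and $d=2\delta+1$ otherwise.

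**Lemma 2.**

1. *We have $\delta\ge0$, and $\bigoplus F_a$ is generated over $R_B$ in degrees at most $d$.*
2. *If $B'\ne\emptyset$, then $\Lambda$ is an $\mathfrak m_{B'}$-adically dense subring of $R_{B'}$. In particular, (1) holds.*
3. *We have $n(B)\le dz+n(B')$.*

Without base points, the count used for part 1 is the one behind the bound $p_g+1$ for normal reduction numbers [OWY]. With base points, it is a version of the Weierstrass gap argument.

*Proof.* (1) Let $C=\operatorname{St}(u)$, the zero divisor of $u$ as a section of $L$. It is a curve germ at finitely many points. Hence $L|_C$ is trivial, and coherent sheaves on $C$ have no $H^1$. The sequence
$$0\to L^{a-1}\xrightarrow{\ u\ }L^a\to L^a|_C\to0$$
shows that $F_a\to H^0(L^a|_C)$ has kernel $uF_{a-1}$ and a cokernel of dimension
$$c_a=h^1(L^{a-1})-h^1(L^a).$$

Since $C$ misses $E_{B'}$, the bundle $L$ is trivial near $E_{B'}$. So $H^1(L^a)$ surjects onto $H^1(\mathcal O_D)$ for every effective cycle $D$ supported on $E_{B'}$. Taking $D$ large gives $h^1(L^a)\ge p(B')$. Hence
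$$0\le\sum_{a\ge1}c_a\le\delta .$$
Call $a\ge1$ a *gap* if $c_a\ne0$. There are at most $\delta$ gaps.

If $a\ge2\delta+2$, the sets $\{i,a-i\}$ with $1\le i\le\delta+1$ are pairwise disjoint, so one of them contains no gap. For this $i$, the product $F_iF_{a-i}$ surjects onto $H^0(L^a|_C)$. Therefore $F_a=F_iF_{a-i}+uF_{a-1}$.

If there are no base points, choose $y\in F_1$ generating $L|_C$, and choose a non-gap $i\le\delta+1$. Then $F_a=y^{a-i}F_i+uF_{a-1}$ for all $a>i$. This proves part 1.

(2) If $a$ is not a gap, then $L^a$ is globally generated. So $\operatorname{Proj}\bigoplus F_a$ is the normal modification of $X_B$ obtained by contracting the curves on which $L$ has degree zero. The ring $\Lambda$ is the coordinate ring of its chart $u\ne0$. The curve $E_{B'}$ is contracted to a point of this chart, with analytic local ring $R_{B'}$. This gives the density.

A nonzero element of $R_{B'}$ has the same cycle as any sufficiently close approximation $f/u^a\in\Lambda$. The cycle of $f/u^a$ is $(s-aZ_B)|_{B'}$, where $s\ge aZ_B$ is the cycle of $f$. This proves (1).

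(3) For $f\in F_a$ with $0\le a\le d$,
$$\partial\Big(\frac f{u^a}\Big)=\frac{\partial f}{u^a}-a\,\frac f{u^a}\,\frac{\partial u}{u}$$
has order at least $n(B)-dz$. These quotients generate the ring $\Lambda$, on which $v\ge0$. By the Leibniz rule,
$$v(\partial g)\ge n(B)-dz\quad\text{for all }g\in\Lambda.$$
If $B'\neq\emptyset$, the claim follows by density. If $B'=\emptyset$, some power of $L$ is globally generated and has positive degree on $E_v$. Then some $g\in\Lambda$ is nonconstant on $E_v$, and $v(\partial g)=0$. ∎

**Lemma 3.** *Suppose $B'\ne\emptyset$, and put $z'=(Z_{B'})_v$. Then*
$$z'\le z,\qquad A(B)\ge z+A(B'),\qquad A(B)\ge2z+z'.$$

*Proof.* The first inequality holds because $u\in\mathfrak m_{B'}$. Any two elements of $\mathfrak m_B$ have the form $uf,ug$ with $f,g\in R_{B'}$, and
$$\{uf,ug\}=u\big(u\{f,g\}+f\{u,g\}+g\{f,u\}\big).$$
Each bracket on the right has order at least $A(B')$, which gives the second inequality.

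Brackets do not change when constants are subtracted from $f$ and $g$. So $v(\{f,g\})\ge2z'$, while $\{u,g\}$ and $\{f,u\}$ have order at least $z+z'$. This gives the third. ∎

## 4. Proof of Theorem A

Put $z_i=(Z_{B_i})_v$. By Lemma 3, $m=z_0\ge z_1\ge\dots\ge z_j$.

**The lower bound.** If $j=0$, then $\tau_v=1\le q_v$. Let $j\ge1$. Apply the second inequality of Lemma 3 to $B_0,\dots,B_{j-2}$, and the third to $B_{j-1}$. By (3),
$$m(1+q_v)\ \ge\ z_0+\dots+z_{j-2}+2z_{j-1}+z_j\ =\ m\tau_v+z_{j-1}.\tag{6}$$
The integral cycle $Z_{B_{j-1}}$ equals $(z_{j-1}/m)Z$ on $V(v)$. Hence $k_vz_{j-1}/m$ is a positive integer, and $z_{j-1}\ge m/k_v$. Now (6) gives $q_v\ge\tau_v-1+1/k_v$.

**The upper bound.** Let $\kappa=1$ if $\pi$ is adapted, and $\kappa=2$ otherwise. For $i<j$, Lemma 2 gives
$$n(B_i)\le z_i+\kappa m\big(p(B_i)-p(B_{i+1})\big)+n(B_{i+1}).$$
We claim that also
$$n(B_j)\le z_j+\kappa m\,p(B_j).$$
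If $Z_{B_j}\cdot E_v<0$, this is Lemma 2 with $B'=\emptyset$. Otherwise $j\ge1$, so $Z\cdot E_v=0$, and the strict transform of a general $u\in\mathfrak m_{B_j}$ misses $E_v$. Since $Z_{B_j}$ is not flat at $v$, Lemma 1 and (4) give $v(\partial u)=z_j$. The claim follows.

Adding these inequalities gives $mq_v=n(B_0)\le m\tau_v+\kappa m\,p_g$. This proves part 1.

**Adapted resolutions exist.** Suppose $\mathfrak m_{B_0},\dots,\mathfrak m_{B_i}$ have no base points. A further blow-up replaces their cycles by the pull-backs. So it changes neither the flatness of these cycles at $v$ nor the germs of the sequence up to $X_{B_{i+1}}$. We can therefore remove base points one level at a time. The process ends because $j<m(1+q_v)$ on every resolution, by (6). The same observation shows that blow-ups preserve adaptedness.

**Part 2.** We first show that
$$n(V)=\min\{v(f):\ 0\neq f\in\mathcal O_{X,0},\ \phi_f\text{ not constant}\}.\tag{7}$$
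The inequality $\le$ follows from (4).

For the converse, take $f$ with $v(\partial f)=n(V)$, and suppose that $\phi_f$ is constant. Reducing (5) modulo $m$ shows that $m$ divides $v(f)m_w$ for all $w\in V(v)$. As $k_v=1$, we get $v(f)=am$ for an integer $a$. Then $f/t^a$ restricts to a nonzero constant $c$ on $E_v$. Replacing $f$ by $f-ct^a$ increases $v(f)$ and leaves $\partial f$ unchanged.

Since $v(f)\le v(\partial f)$, after finitely many such steps $\phi_f$ is nonconstant. Then $v(f)=n(V)$ by (4). This proves (7).

To read (7) from the semigroup, we use blow-ups as in [NN, §3.3]. If $v(f)\le n(V)$, then on the original resolution
$$\operatorname{St}(f)\cdot E_v=-(f)_E\cdot E_v\le -E_v^2\,v(f)\le\ell$$
by part 1. Blowing up a common point of $\operatorname{St}(f)$ and $E_v$ lowers their intersection number. So on the new resolution, $\operatorname{St}(f)$ avoids the double points on $E_v$.

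We still have $Z\cdot E_v=0$, since $\operatorname{St}(t)$ misses $E_v$. By Lemma 1, for $v(f)\le n(V)$ the function $\phi_f$ is nonconstant exactly when $(f)_E$ is not flat at $v$. Together with (3) and (7), this proves part 2. ∎

## 5. Proof of Theorem B

We use the following standard facts [Ar, Li]. Rationality depends only on the graph, and it passes to connected subgraphs. On a resolution of a rational singularity:

* the maximal ideal has no base points, and $Z$ is the fundamental cycle;
* a divisor of degree zero on every exceptional curve is principal;
* $H^1(\mathcal O(-NZ))=H^1(\mathcal O_{NZ})=0$ for $N\ge1$.

Fix $v$. In this section, $z_i=(Z_{U_i})_v$. If $r=0$, then $\lambda_v=\tau_v=1$, and $q_v=1$ by Theorem A. So assume $r\ge1$.

### 5.1. The inequality $q_v\ge\lambda_v$

Let $i<r$. Take a general $u_i\in\mathfrak m_{U_i}$ and put
$$h_i=u_i^m/t^{z_i},\qquad D_i=mZ_{U_i}-z_iZ.$$
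The set $U_{i+1}$ is connected, and $Z_{U_i}$ is flat at each of its vertices. So $D_i$ has coefficient zero on $U_{i+1}$ and on all its neighbours. Moreover, $\operatorname{St}(t)$ and $\operatorname{St}(u_i)$ miss $E_{U_{i+1}}$. Hence $h_i$ is a unit of $R_{U_{i+1}}$.

Every $f\in\mathfrak m_{U_i}$ equals $u_ig$ for some $g\in R_{U_{i+1}}$, and
$$\partial f=u_i\Big(\partial g+\frac gm\,\frac{\partial h_i}{h_i}\Big).$$
Therefore
$$n(U_i)\ge z_i+n(U_{i+1}).\tag{8}$$
At the last level,
$$n(U_r)=z_r.\tag{9}$$
Here $\ge$ is clear, and $\le$ follows from Lemma 1 and (4), since $\mathfrak m_{U_r}$ has no base points. Summing gives $q_v\ge\lambda_v$.

For $i=0$, equality always holds in (8), by Lemma 2 and $U_1=B_1$. We now deform the surface to obtain equality for $1\le i<r$ too.

### 5.2. Moving the intersection points

We use analytic plumbing, as in [La] and [NN, §5]. Write $E$ as the union of two subcurves meeting in finitely many points. The germ $(\tilde X,E)$ is obtained by gluing thin neighbourhoods of the two subcurves, by the identity, near these points. Replace the identity by a holomorphic family of local biholomorphisms $\psi_\varepsilon$ with $\psi_0=\mathrm{id}$. For small $\varepsilon$, this gives a deformation with the same graph.

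Choose $t$ and the $u_i$ general, so that their strict transforms meet $E$ only at smooth points. These curve germs survive every sufficiently small regluing at double points. On the new surface, the divisors $Z+\operatorname{St}(t)$ and $Z_{U_i}+\operatorname{St}(u_i)$ are still principal near $E$ and $E_{U_i}$ respectively. We keep the names $t$ and $u_i$ for functions with these divisors. Statements (8) and (9) hold on the new surface for any such $t$.

Let $1\le i<r$. Call $P=E_w\cap E_{w'}$ a *boundary point of level $i$* if $w'\in U_{i+1}$ and $w\notin U_{i+1}$.

At such a point $(D_i)_w=0$. So $w\in U_i\subset U_1$, and $Z\cdot E_w=0$. As $w\notin U_{i+1}$, the cycle $Z_{U_i}$ is not flat at $w$. Thus $D_i$ has a nonzero coefficient at some neighbour of $w$. It follows that $h_i|_{E_w}$ is a nonconstant rational function, whose divisor
$$D_i|_{E_w}+m\operatorname{St}(u_i)|_{E_w}$$
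does not contain $P$.

Reglue by a small translation that moves $P$ along $E_w$ and keeps its position on $E_{w'}$. The displayed divisor does not change, so $h_i|_{E_w}$ changes only by a constant factor. We can thus move $P$ off its finitely many critical points.

Each $w$ occurs in this role at most once, because $w\in U_i\setminus U_{i+1}$ and $\Gamma$ is a tree. So these moves do not interfere, and we may assume:

$(*)$ *At every boundary point of every level $i$, the function $h_i|_{E_w}$ is unramified.*

### 5.3. Regluing to higher order

We obtain equality in (8) for $i=r-1,r-2,\dots,1$ in turn. Fix $i$, and write
$$U=U_i,\qquad U'=U_{i+1},\qquad u=u_i,\qquad h=h_i,\qquad z=z_i.$$
The unit $h$ is constant on the compact connected curve $E_{U'}$. Rescale $u$ so that this constant is $1$. Choose $g\in\mathfrak m_{U'}$ with $v(\partial g)=n(U')$.

Let $P=E_w\cap E_{w'}$ be a boundary point of level $i$. By $(*)$, $h-1$ is a reduced local equation of $E_{w'}$. So there are coordinates $(x,y)$ at $P$ with
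$$E_w=\{x=0\},\qquad E_{w'}=\{y=0\},\qquad h=1+y,\qquad t=x^{m_w}y^{m_{w'}}.$$
As $g$ is divisible by $y$, we can write
$$h(1+\varepsilon g)^m=1+y\,e_\varepsilon,$$
where $e_\varepsilon$ is holomorphic in $(x,y,\varepsilon)$ and $e_0=1$. Put
$$\psi_\varepsilon(x,y)=\big(x\,e_\varepsilon^{-m_{w'}/m_w},\ y\,e_\varepsilon\big).$$
Then $t\circ\psi_\varepsilon=t$ and $h\circ\psi_\varepsilon=h(1+\varepsilon g)^m$. Since $u^m=ht^z$ and $\psi_0=\mathrm{id}$, it follows that
$$u\circ\psi_\varepsilon=u(1+\varepsilon g).$$

Glue the neighbourhood of $E_{U'}$ to the neighbourhood of the remaining curves by these maps $\psi_\varepsilon$, at all boundary points of level $i$. The function $t$ descends to the new surface. The function $u(1+\varepsilon g)$ on the first piece and the function $u$ on the second glue to an element $u_\varepsilon$ of the new ring $R_U$. Near $E_v$,
$$\partial u_\varepsilon=\partial u+\varepsilon(g\,\partial u+u\,\partial g).$$
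By (8), $v(\partial u)\ge z+n(U')$. As $v(g)>0$, the coefficient of $\varepsilon$ has order exactly $z+n(U')$. Hence $v(\partial u_\varepsilon)=z+n(U')$ for all but at most one $\varepsilon$. For such $\varepsilon$, equality holds in (8) at level $i$.

The neighbourhood of $E_{U'}$, together with the function $t$ on it, is unchanged. So the equalities already obtained at higher levels persist. No intersection point has moved on any curve, so $(*)$ persists too.

After the step $i=1$, we have $mq_v=n(U_0)=\sum z_i=m\lambda_v$.

### 5.4. Openness, and the end of the proof

We show that $q_v$ is upper semicontinuous in a deformation. On the central fibre, take $f,g$ attaining the minimum in (2), and call this minimum $a$. Choose $N$ with $Nm>a+1$.

The curves $NZ$ form a flat proper family, and $H^1(\mathcal O_{NZ})=0$. By cohomology and base change, $f|_{NZ}$ and $g|_{NZ}$ extend over the family. On each nearby fibre, the extensions lift to functions $f',g'$, because $H^1(\mathcal O(-NZ))=0$.

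The terms of $df'\wedge dg'$ of order at most $a$ along $E_v$ depend only on $f'|_{NZ}$ and $g'|_{NZ}$, so they vary holomorphically. Thus $\operatorname{ord}_{E_v}(df'\wedge dg')\le a$ on nearby fibres, as required.

Since $q_v\ge\lambda_v$ always holds, the condition $q_v=\lambda_v$ is open. Apply §§5.2–5.3 to the vertices one after another, each time with deformations small enough to preserve the equalities already reached. This proves part 2.

Theorem A gives $q_v\le\tau_v$ for every realization. Applied to a realization with $q_v=\lambda_v$, it also gives $\tau_v-1+1/k_v\le\lambda_v$. This proves part 1. ∎

**Corollary.** *On a generic realization of a rational graph, the strict transform $\Pi$ of the generic polar curve satisfies*
$$\Pi\cdot E_v=-2-E_v^2-\sum_{w\in V}\big(m_w(1+\lambda_w)-1\big)\,E_w\cdot E_v .$$

*Proof.* For general linear forms $f,g$, formula (2) gives
$$\operatorname{div}\pi^*(df\wedge dg)=\sum_w\big(m_w(1+q_w)-1\big)E_w+\Pi.$$
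Substitute $q_w=\lambda_w$ and apply the adjunction formula. ∎

For minimal singularities, these intersection numbers were computed by Spivakovsky [Sp].

## 6. Proof of Theorem C

As in [NN, §5], the two singularities will differ by the position of one intersection point.

We use the standard description of normal weighted homogeneous surface singularities with rational central curve [Pi]. Their graded rings have the form $\bigoplus_{a\ge0}H^0(\mathbb P^1,\lfloor aD\rfloor)$, where $D$ is a $\mathbb Q$-divisor of positive degree. They have a star-shaped resolution, with one toric arm at each point where $D$ is not integral. Their geometric genus is $\sum_{a\geq 0}h^1(\lfloor aD\rfloor)$.

**Step 1: construction.** Start with $R=\mathbb C[t,y,x]/(x^2-F(t,y))$ from the following table.

| $F$ | weights $(k,b,e)$ of $(t,y,x)$ | range |
|---|---|---|
| $ty^2+t^4$ | $(2,\,3,\,4)$ | $p=0$ |
| $y^4+t^{4p+2}$ | $(2,\,2p+1,\,4p+2)$ | $p\ge1$ |
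| $y^3+t^{6p+4}$ | $(3,\,6p+4,\,9p+6)$ | $p\ge0$ |
| $y^4+t^{4p+3}$ | $(4,\,4p+3,\,8p+6)$ | $p\ge1$ |

In each row, $k<b<e$, $\gcd(k,b)=1$, and
$$N:=e-b=kp+k-1.$$

The open set $t\ne0$ of $\operatorname{Proj}R$ is the quotient of the smooth curve
$$G:\ \xi^2=F(1,\eta)$$
by the action $(\eta,\xi)\mapsto(\omega^b\eta,\omega^e\xi)$ of the $k$-th roots of unity. This quotient is rational. Indeed, in row 1 the curve $G$ is a conic. In rows 2 and 4, its quotient by $\omega=-1$ is a conic. In row 3, the quotient is the $\xi$-line.

So $R=\bigoplus H^0(\mathbb P^1,\lfloor aD\rfloor)$ for some $D$. The $a$-invariant of $R$ is $2e-(k+b+e)=kp-1$. By graded duality,
$$h^1(\lfloor aD\rfloor)=\dim R_{kp-1-a}.$$
As $kp-1<b$, only $1,t,\dots,t^{p-1}$ contribute, and $R$ has geometric genus $p$.

Choose $(\eta_0,\xi_0)\in G$ with $\eta_0\ne0$. For the first singularity take $\xi_0\ne0$, and for the second take $\xi_0=0$. This point has trivial stabilizer, so $D$ is integral at its image $P\in\mathbb P^1$. We may assume that the support of $D$ avoids both choices of $P$. Let $\zeta$ be a local parameter of $G$ at $(\eta_0,\xi_0)$. The star-shaped resolution has coordinates $(\alpha,\zeta)$ at $P$ in which
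$$t=\alpha^k,\qquad y=\alpha^b\eta(\zeta),\qquad x=\alpha^e\xi(\zeta).$$

Put $M=e+2N$ and $D^P=D+\frac1MP$. Our singularity is the one with graded ring
$$R^P=\bigoplus_{a\ge0}H^0(\lfloor aD^P\rfloor).$$
Its minimal resolution graph does not depend on $P$. It arises from the graph of $R$ by lowering the central self-intersection by one and attaching, at $P$, a chain of $M-1$ curves of self-intersection $-2$. It is a tree of rational curves, so the link is a rational homology sphere.

The $l$-th curve of the new chain gives the monomial valuation with $v_l(\alpha)=1$ and $v_l(\zeta)=l$. The central curve is $v_0$. We take $v=v_N$.

For $a<M$ we have $\lfloor aD^P\rfloor=\lfloor aD\rfloor$, and for $a\ge M$ both divisors have $h^1=0$. So $R^P$ also has geometric genus $p$.

**Step 2: the inner rates.** The ring $R^P$ is generated by $t,y,x$ and by homogeneous elements of degree $a\ge M$. Such an element is $\alpha^a$ times a function of $\zeta$ with a pole of order at most $a/M$. Hence its $v_l$-value is at least
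$$a(1-l/M)\ge M-l.$$
It follows that $m_{v_l}=k$ for $0\le l\le N+1$. So $m_v=k_v=k$ and $Z\cdot E_v=0$.

At a general point of $E_v$, put $\zeta=\alpha^N\beta$, so that $\partial=\alpha^N\partial/\partial\zeta$. The derivation of (3) used only $v(t)=m_v$, so it applies to the present $t$.

The extra generators, and also $x$, have $\partial$-derivatives of order at least $e+N$. If $\xi_0\ne0$, then $\eta'(0)\ne0$, and $v(\partial y)=b+N$. If $\xi_0=0$, then $\eta'$ has a simple zero, and $v(\partial y)=b+2N=e+N$. The two inner rates are therefore
$$\frac{b+N}k\qquad\text{and}\qquad\frac{e+N}k .$$
They differ by $N/k=p+1-1/k$.

**Step 3: adapted resolutions.** The $\mathbb C^*$-fixed points on an arm are its double points, including the attaching point, and one more point on its last curve. Blowing up such points keeps the graph star-shaped. It can be done in the same way on both resolutions.

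We claim that every base point of every $\mathfrak m_B$ is such a point. If $B$ does not contain the central vertex, it is a chain of rational curves. Then $X_B$ is rational and there are no base points.

Otherwise $X_B$ is weighted homogeneous with the same central curve, and its base points are $\mathbb C^*$-fixed. The lowest nonzero graded piece of positive degree is a complete linear system on $\mathbb P^1$, hence base point free. So there is no base point on the central curve away from the arms. This proves the claim.

By §4, a common sequence of such blow-ups makes both resolutions adapted to $v$. It does not change $m_v$ or $q_v$. Since $Z\cdot E_v=0$, it does not change $k_v$ either.

**Step 4: the semigroups agree.** All exceptional valuations are $\mathbb C^*$-invariant. So the cycle of a function is the coefficientwise minimum of the cycles of its homogeneous parts. Conversely, the minimum of finitely many cycles of functions is the cycle of a general linear combination. It therefore suffices to compare the cycles of homogeneous elements.

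A nonzero element of degree $a$ has order $a$ along the central curve, and it defines a divisor in the complete linear system $|\lfloor aD^P\rfloor|$. Its orders along an arm depend only on $a$ and on the multiplicity of this divisor at the attaching point. They are given by the same toric formula for both choices of $P$.

On $\mathbb P^1$, the possible tuples of multiplicities at the attaching points are all tuples of nonnegative integers with sum at most $\deg\lfloor aD^P\rfloor$. This degree does not depend on $P$. So the semigroups agree, and hence so do the numbers $\tau_v$.

By Theorem A, both inner rates lie in $[\tau_v-1+1/k,\ \tau_v+p]$. By Step 2, their difference equals the length of this interval. So they are its two endpoints. ∎

## 7. Examples

**A rational graph with ten vertices.** The first row of the table gives a central $(-3)$-curve $c$ with four arms of $(-2)$-curves, of lengths $1,1,2,5$. Call the two arms of length one $a,a'$, and the long arm $v_1,\dots,v_5$. The cycle $Z$ has coefficient $1$ at the four ends and $2$ elsewhere. For $v=v_1$,
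$$B_1=U_1=\{c,a,a',v_1,v_2,v_3\},\qquad U_2=\{v_1,v_2\},\qquad B_2=\{c,v_1,v_2\},\qquad B_3=\{v_1\}.$$
All these sets have reduced fundamental cycle. So $\lambda_v=2$ and $\tau_v=5/2$, and both values occur by Theorem C.

**The graph of Nagy and Némethi.** Take the 33-vertex graph of [NN, Figure 1], with its labels, and $v=v_7$. Here $m_v=k_v=3$, and
$$U_2=\{v_1,v_5,v_6,v_7,v_9\},\qquad B_2=U_2\cup\{v_3,v_4,v_8\},\qquad B_3=\{v_7\}.$$
This gives $\lambda_v=(3+1+1)/3$ and $\tau_v=(3+1+1+1)/3$. Theorem B recovers their generic value $5/3$. It also shows that their estimate $q_v\ge2$ is an equality, and that no other value occurs on this graph.

**The term $2p_g$ is needed on non-adapted resolutions.** The singularity $x^2=y^3+t^{6p}$, $p\geq1$, has $p_g=p$. Its minimal resolution is a chain consisting of an elliptic $(-1)$-curve and $p-1$ rational $(-2)$-curves. Blow up $N\ge p$ times along the strict transform of a branch of $\{x=0\}$, and let $v$ be the last vertex.

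The function $t$ has order $1$ on all $p+N$ curves. So every $Z_{B_i}$ is reduced, each step removes one vertex from the far end of the chain, and $\tau_v=p+N$. The computation of Step 2 gives
$$q_v=\min(2p+2N,\ 3p+N)=\tau_v+2p_g .$$
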